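\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\pf}{\noindent Proof. \quad}
\newcommand{\epf}{\hfill $\square$ \medskip}

\begin{document}

\noindent
{\bf Universality of the hard-to-soft edge transition for matrices with
independent entries}

\begin{quote}
\small
We consider $(N+a)\times N$ matrices with independent real or complex entries
of mean zero, equal variance and bounded moments. It is proved that the
smallest singular values have the same asymptotic law as in the Gaussian case
for every sequence $a=O(N)$. In particular the Tracy-Widom law holds as soon as
$a\to\infty$, which closes the gap between theorems of Tao-Vu and
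Feldheim-Sodin. This is deduced from a formula valid throughout the spectrum:
up to an error $N^{-1+\epsilon}$, improving to $N^{-2+\epsilon}$ at the hard
edge, a smooth local statistic depends on the law of the entries only through
an explicit random dilation determined by the kurtosis. At the hard edge this
gives, for smooth statistics and general entries, the $1/N$ correction found by
Edelman-Guionnet-P\'ech\'e. The proof does not use Dyson Brownian motion.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Let $X$ be an $M\times N$ random matrix, $M=N+a$ with $a\ge0$, whose entries are
independent with mean zero and variance $1/N$, and let $s_1\le\cdots\le s_N$ be
its singular values. Put $\beta=1$ for real entries and $\beta=2$ for complex
entries. If the entries are Gaussian, the $s_k^2$ form the Laguerre orthogonal
or unitary ensemble, and for fixed $a$ the variable $Ns_1$ converges to the
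hard edge law \cite{Fo93}. This law also solves the Poissonized form of Ulam's
problem. If $L(t)$ is the length of the longest increasing subsequence of a
uniform permutation whose size is Poisson with mean $t$, then for $\beta=2$
\begin{equation}\label{1.1}
\Pr(L(t)\le a)=\lim_{N\to\infty}\Pr(Ns_1>\sqrt t).
\end{equation}
Borodin and Forrester \cite{BF03} used (\ref{1.1}) and its analogues for
involutions to rederive the Baik-Deift-Johansson theorem \cite{BDJ99} and its
companions. Their main step was the hard-to-soft edge transition
\begin{equation}\label{1.2}
\lim_{a\to\infty}\lim_{N\to\infty}
\Pr\Big(2Ns_1>a-(a/2)^{1/3}x\Big)=F_\beta(x),
\end{equation}
where $F_\beta$ is the Tracy-Widom distribution.

It is natural to ask whether this transition persists when the entries are not
Gaussian and $a$ grows with $N$ at an arbitrary rate. The two ends of the range
are understood. For fixed $a$, Tao and Vu \cite{TV10} proved that the hard edge
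law is universal. For $a$ proportional to $N$, Feldheim and Sodin \cite{FS10}
proved the Tracy-Widom law for symmetrically distributed entries, and Pillai
and Yin \cite{PY14} removed the symmetry assumption. In between lie the almost
square matrices, $1\ll a\ll N$. Here Rudelson and Vershynin \cite{RV09} gave a
lower bound for $s_1$ of the correct order, and the Gaussian case has recently
been treated by Li, Valk\'o and Xu \cite{LVX26}. For other entries we know of
no limit law in this range, apart from the very slowly growing $a$ which can be
reached from \cite{TV10}.

In this paper we prove, for entries with bounded moments of all orders, that
the smallest singular values have the same asymptotic joint law as in the
Gaussian case for every sequence $a=O(N)$ (Theorem \ref{t2}). In particular,
whenever $a\to\infty$,
\begin{equation}\label{1.3}
\lim_{N\to\infty}\Pr\Big(\sqrt N s_1>\sqrt M-\sqrt N
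-\frac x2\Big(\frac1{\sqrt N}-\frac1{\sqrt M}\Big)^{1/3}\Big)=F_\beta(x).
\end{equation}

This follows from a much more precise statement, which holds anywhere in the
spectrum (Theorem \ref{t1}). Let $S$ be a smooth statistic of the singular
values, at resolution $1/N$, near a point $y$. Let $G$ be the Gaussian matrix,
$\kappa$ the excess kurtosis of the entries of $X$, and $Z$ an independent
standard normal variable. Then
\begin{equation}\label{1.4}
\EE\, S(e^{\sigma_-Z}X)=\EE\, S(e^{\mu+\sigma_+Z}G)
+O\Big(N^{-1+\epsilon}\Big(y+\frac1N\Big)\Big),
\end{equation}
where
\begin{equation}\label{1.5}
\mu=\frac{\kappa\,(Ny^2-M-N)}{4MN},\qquad
\sigma_\pm^2=\frac{\max(\pm\kappa,0)}{4MN}.
\end{equation}
At the hard edge (\ref{1.4}) reduces to
\begin{equation}\label{1.6}
\EE\, S(X)=\EE\, S\Big(\Big(1-\frac{\kappa}{2N}\Big)G\Big)+O(N^{-2+\epsilon}).
\end{equation}
In the bulk it gives universality, averaged over the location, with error
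$N^{-1+\epsilon}$.

The correction in (\ref{1.6}) was discovered by Edelman, Guionnet and P\'ech\'e
\cite{EGP16}. They proved it, with error $o(1/N)$, for the distribution
function of $s_1$ when the entries are complex and have a Gaussian component,
and they gave numerical evidence that it holds more generally. For general
entries the error obtained in \cite{TV10,CL19} is a small negative power of
$N$, and the best we know of is of order $N^{-1/2+\epsilon}$ \cite{Wa22}. Bulk
universality for these matrices was proved in \cite{ESYY12,PY14}. For rates of
convergence see \cite{Bo22}, which concerns Wigner matrices, and \cite{SX23},
which concerns the largest singular value. That the kurtosis moves individual
eigenvalues on the scale $1/N$ is known (see e.g.~\cite{LS20}). The content of
(\ref{1.4}) is that, to the stated accuracy, the entries have no other effect.
The error terms in (\ref{1.4}) and (\ref{1.6}) refer to smooth statistics,
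which include the correlation functions integrated against smooth test
functions. We do not claim them for the distribution function of $s_1$.

Our starting point is the Lindeberg method \cite{Ch06,TV11}, in which the
entries are exchanged for Gaussian ones. At resolution $1/N$ the fourth order
terms add up to a quantity of order one. For this reason the method is normally
used with four nearly matching moments, and is supplemented by an analysis of
Dyson Brownian motion. We evaluate the fourth order terms instead. A bounded
number of rows and columns can be made Gaussian at a small cost, and they then
have an exact rotational symmetry. This symmetry converts a perturbation of one
entry into a rescaling of one row, and a rescaling of one row into a dilation
of the whole matrix. The only spectral input is an upper bound on the
resolvent, which is easily obtained uniformly in $a$.

Section 2 defines local statistics and bounds their derivatives. The cost of
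making a row or column Gaussian is estimated in Section 3, and the two
conversions are carried out in Section 4. The formulas (\ref{1.3}), (\ref{1.4})
and (\ref{1.6}) are proved in Section 5.

\section{Local statistics and their derivatives}
Let $\FF=\mathbb R$ for $\beta=1$ and $\FF=\mathbb C$ for $\beta=2$. Fix
constants $C_0,C_1,C_2,\dots$ and suppose $0\le a\le C_0N$. A random variable
$\xi/\sqrt N$ with values in $\FF$ is an {\it admissible entry} if
$$
\EE\,\xi=0,\qquad \EE|\xi|^2=1,\qquad \EE|\xi|^p\le C_p\quad(p\ge1),
$$
and in addition $\EE\,\xi^2=0$ when $\beta=2$. An $M\times N$ matrix
$X=[\xi_{ij}/\sqrt N]$ is {\it admissible} if its entries are independent and
admissible. They need not be identically distributed. We take the $C_p$ large
enough that the Gaussian matrix $G$ is admissible, and set
\begin{equation}\label{2.1}
\kappa:=\frac1{MN}\sum_{i,j}\kappa_{ij},\qquad
\kappa_{ij}:=\EE|\xi_{ij}|^4-1-\frac2\beta .
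\end{equation}
A matrix is {\it nearly admissible} if it is obtained from an admissible one by
multiplying one entry by a number $\theta\in[0,1]$.

For a random or deterministic quantity $Y$ we write $Y\prec b$, or
$Y=O_\prec(b)$, if
$$
(\EE|Y|^p)^{1/p}\le C_{p,\epsilon}N^\epsilon b
\qquad\mbox{for all } p\ge1,\ \epsilon>0 .
$$
The constants may depend on the order of any derivatives involved. They are
uniform in $a$, in the law of the matrix and in all matrix indices.

A {\it local statistic} is a function
\begin{equation}\label{2.2}
S(X)=\Phi\Big(\sum_{k=1}^Ng_1(s_k),\dots,\sum_{k=1}^Ng_m(s_k)\Big),
\end{equation}
where $m$ is fixed and the smooth real functions $\Phi,g_p$, which may depend
on $N$, have the following properties.
\begin{itemize}
\item[(i)] The supremum norms of $\Phi$ and of each of its derivatives are
$\prec1$.
\item[(ii)] Each $g_p$ is even, and $\sup|g_p^{(n)}|\prec N^n$ for $n\ge1$.
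Moreover $g_p'(s)=0$ unless $\big||s|-y_p\big|\le\ell/N$, where
$0\le y_p\le C_0$ and $1\le\ell\prec1$.
\item[(iii)] For each $p$ we have $a\prec Ny_p+1$.
\end{itemize}
The lower edge of the spectrum is at $\sqrt{M/N}-1\asymp a/N$, so (iii) only
excludes points $y_p$ far below the spectrum. We put
\begin{equation}\label{2.3}
y:=\max_py_p,\qquad \rho:=y+\frac1N,\qquad
\delta:=\rho\Big(\max_p(y-y_p)+\frac1N\Big).
\end{equation}
Thus $\rho/N\le\delta\le\rho^2$, and $\delta=\rho/N$ when the $y_p$ coincide.

To study $S$, introduce
$$
H=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\qquad R(z)=(H-z)^{-1}.
$$
The eigenvalues $h_\nu$ of $H$ are $\pm s_1,\dots,\pm s_N$ together with $a$
zeros. Let $\psi_\nu$ be corresponding orthonormal eigenvectors. The following
bound uses the Schur complement argument familiar from local laws \cite{ESY09},
but needs no stability analysis.

\begin{lemma}\label{l1}
Let $X$ be nearly admissible, and let $x=O(1)$ be real with $a\prec N|x|+1$.
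For every index $u$ and every $0<\eta\le1$,
\begin{equation}\label{2.4}
\sum_\nu\frac{|\psi_\nu(u)|^2}{|h_\nu-x-i\eta|}\prec1+\frac1{N\eta}.
\end{equation}
Consequently
\begin{equation}\label{2.5}
R_{uv}(x\pm i\eta)\prec1+\frac1{N\eta},\qquad
\sum_\nu\frac1{1+N|h_\nu-x|}\prec1 .
\end{equation}
\end{lemma}

\pf
Fix a small $\epsilon>0$, put $\eta_0=N^{-1+10\epsilon}$, and let $z=x+i\eta'$,
where $\eta'$ runs over the numbers $2^n\eta_0\le1$, $n\ge0$. Let $Nm_r$ and
$Nm_c$ be the traces of the upper and lower diagonal blocks of $R(z)$. These
blocks are $z(XX^*-z^2)^{-1}$ and $z(X^*X-z^2)^{-1}$, so
\begin{equation}\label{2.6}
m_r=m_c-\frac a{Nz}.
\end{equation}
By interlacing, deleting a row or column of $X$ changes $\Tr R$ by
$O(1/\eta')$. By (\ref{2.6}) the same is true of the trace of each block.

For a row index $i$ the Schur complement formula reads
$-1/R_{ii}=z+\sum_{j,j'}X_{ij}R^{(i)}_{jj'}\overline{X_{ij'}}$, where $R^{(i)}$
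is the resolvent with row $i$ deleted. Given $R^{(i)}$, the quadratic form has
mean $m_c+O(1/(N\eta'))$. Its fluctuation is bounded in every $L^p$ by a
constant times $N^{-1}(\sum_{j,j'}|R^{(i)}_{jj'}|^2)^{1/2}$
\cite[Lemma B.26]{BS10}, and
$\sum_{j'}|R^{(i)}_{jj'}|^2\le{\rm Im}\,R^{(i)}_{jj}/\eta'$. Column indices $j$
are treated in the same way. Hence, outside an event of probability smaller
than any power of $N$, we have for all $i,j,\eta'$
\begin{equation}\label{2.7}
\begin{aligned}
-1&=R_{ii}(z+m_c+\zeta_i),&\qquad|\zeta_i|&\le N^{-4\epsilon}(1+|m_c|)^{1/2},\\
-1&=R_{jj}(z+m_r+\zeta_j),&\qquad|\zeta_j|&\le N^{-4\epsilon}(1+|m_r|)^{1/2}.
\end{aligned}
\end{equation}

Assume (\ref{2.7}), with $N$ large. If $|m_c|\ge4|z|+4$, the first line gives
$|R_{ii}|\le1$ and so $|m_r|\le M/N$. Thus one of $m_r,m_c$ is always $O(1)$.
Since $a\prec N|z|$, it follows from (\ref{2.6}) that
$|m_r|,|m_c|\le N^\epsilon$, and then $|\zeta_u|\le N^{-3\epsilon}$ for all
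$u$. The number of $h_\nu$ within $\eta'$ of $x$ is at most
$2\eta'\,{\rm Im}\,\Tr R\le4N^{1+\epsilon}\eta'$. A dyadic summation therefore
gives
$$
\sum_u|R_{uu}(z)|\le\sum_\nu\frac1{|h_\nu-z|}=O(N^{1+\epsilon}\log N).
$$
Summing the first line of (\ref{2.7}) over $i$ now shows that
$1\le|m_r|\,|z+m_c|+O(N^{-2\epsilon}\log N)$. Hence
$|z+m_c|\ge N^{-\epsilon}/2$, and so $|R_{ii}|\le3N^\epsilon$. In the same way
$|R_{jj}|\le3N^\epsilon$.

It follows that
$\sum_{|h_\nu-x|\le\eta'}|\psi_\nu(u)|^2\le6N^\epsilon\eta'$. A second dyadic
summation bounds the left hand side of (\ref{2.4}) by
$O(N^\epsilon(\eta_0/\eta+\log N))$. On the exceptional event we use the
trivial bound $1/\eta$. Since $\epsilon$ is arbitrary, (\ref{2.4}) follows. The
first bound in (\ref{2.5}) is then a consequence of the Cauchy-Schwarz
inequality, and the second follows by taking $\eta=1/N$ and summing over $u$.
\epf

If the $g_p$ themselves are supported in the windows in (ii), the sums in
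(\ref{2.2}) are $\prec1$ by (\ref{2.5}). A polynomial $\Phi$ can then be
truncated at negligible cost, and in this way (\ref{2.2}) covers the
correlation functions.

Call a deterministic matrix {\it sparse} if it has $O(1)$ non-zero entries,
each of size $O(1)$. For matrices $A$ of size $M\times N$ and $C$ of size
$M\times M$ over $\FF$, define
$$
\partial_A\Psi(X)=\frac d{dt}\Psi(X+tA)\Big|_{t=0},\qquad
V_C\Psi(X)=\frac d{dt}\Psi(e^{tC}X)\Big|_{t=0}.
$$
We write $D:=V_I$ for the generator of dilations, and $\partial^\alpha$ for a
partial derivative in the real coordinates of the entries. For Hermitian
$M\times M$ matrices $B_1,\dots,B_r$ over $\FF$, $r\ge1$, put
\begin{equation}\label{2.8}
T_r(B_1,\dots,B_r):=\frac{\partial^r}{\partial t_1\cdots\partial t_r}
S\Big(\Big(I+\sum_{n=1}^rt_nB_n\Big)^{1/2}X\Big)\Big|_{t=0}.
\end{equation}
This is a function of $X$ which is symmetric and multilinear in the $B_n$. We
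abbreviate $T_r(B,\dots,B)$ to $T_r(B)$. Note that
\begin{equation}\label{2.9}
T_1(I)=\tfrac12DS,\qquad T_2(I)=\tfrac14(D^2-2D)S.
\end{equation}

\begin{prop}\label{p1}
Let $S$ be a local statistic, $X$ nearly admissible and $B_1,\dots,B_r$ sparse.
For every $\alpha$,
$$
\partial^\alpha S\prec1,\qquad \partial^\alpha T_r(B_1,\dots,B_r)\prec\rho .
$$
Furthermore $DS\prec N\rho$ and $D^2S\prec(N\rho)^2$.
\end{prop}

\pf
By a word we mean a product of boundedly many operators $\partial_A$, $V_C$
with $A$, $C$ sparse. Let $g$ be one of the $g_p$, so that
$2\sum_kg(s_k)=\Tr g(H)-ag(0)$. With
$\hat A=\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ and
$\hat C=\left(\begin{smallmatrix}C&0\\0&0\end{smallmatrix}\right)$ we have
\begin{equation}\label{2.10}
\partial_A\Tr g(H)=\Tr\hat Ag'(H),\qquad
V_C\Tr g(H)=\Tr(\hat C+\hat C^*)Hg'(H),
\end{equation}
$$
\partial_AR=-R\hat AR,\qquad V_CR=-R\hat C(1+zR)-(1+zR)\hat C^*R.
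$$
Thus for bounded $z$, a word applied to an entry of $R$ gives a polynomial in
the entries of $R$ with bounded degree, coefficients and number of terms.

Let $f$ be smooth and supported where $g'$ is, with $\sup|f^{(k)}|\prec KN^k$
for all $k\ge0$. The Helffer-Sj\"ostrand formula states that
$$
f(H)=\frac1\pi\int\bar\partial\tilde f(z)R(z)\,d^2z,\qquad
\tilde f(x+i\eta)=\chi(N\eta)\sum_{k=0}^nf^{(k)}(x)\frac{(i\eta)^k}{k!},
$$
where $\chi$ is a smooth cutoff supported in $[-1,1]$ and equal to $1$ near
$0$. Here $\bar\partial\tilde f\prec KN(N|\eta|)^n$, on a set of area
$\prec N^{-2}$. By (ii) and (iii), Lemma \ref{l1} applies on this set. Taking
$n$ at least the degree of the polynomial above, we find that any word applied
to an entry of $f(H)$ is $\prec K/N$.

For $f(s)=g'(s)$ we may take $K=N$, and for $f(s)=sg'(s)$ we may take
$K=N\rho$. By (\ref{2.10}) and the chain rule, any word applied to $S$ is
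$\prec1$, and any word applied to $V_CS$ is $\prec\rho$. Writing
$(I+B)^{1/2}=\exp(\frac12\log(I+B))$ shows that $T_r(B_1,\dots,B_r)$ is a
bounded linear combination of non-empty products of the $V_C$ applied to $S$.
This proves the first two bounds. The last two follow from
$D=\sum_ks_k\,\partial/\partial s_k$, since by (\ref{2.5}) the number of $s_k$
in the support of $g'$ is $\prec1$.
\epf

\section{Replacement of a row or column by Gaussian entries}
By a {\it line} we mean a row or a column. A line is a {\it symmetry} of a
function $\Psi(X)$ if $\Psi$ is unchanged when that line is multiplied by $-1$.
We call $\Psi$ {\it regular} if all but $O(1)$ lines are symmetries, and
$\partial^\alpha\Psi\prec1$ for every $\alpha$ and every nearly admissible $X$.
By Proposition \ref{p1}, the functions $S$ and $T_r(B_1,\dots,B_r)$ with sparse
$B_n$ are regular, and so are their partial derivatives.

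We begin with the effect of changing one entry, in a form used by Knowles and
Yin \cite{KY17}. For a position $e=(i,j)$, let $X^{e\leftarrow x}$ denote $X$
with that entry replaced by $x$. Let $\partial_e^\gamma$ denote a derivative in
the $\beta$ real coordinates of that entry, and $\xi^\gamma$ the corresponding
monomial in the real coordinates of $\xi$.

\begin{lemma}\label{l2}
Let $\Psi$ be regular and $X$ admissible. Let $x'=\xi'/\sqrt N$ and
$x''=\xi''/\sqrt N$ be admissible entries, independent of the entries of $X$ at
positions other than $e$. Then
\begin{equation}\label{3.1}
\EE\Psi(X^{e\leftarrow x'})-\EE\Psi(X^{e\leftarrow x''})
=\sum_{3\le|\gamma|\le9}c_\gamma N^{-|\gamma|/2}\,
\EE\,\partial_e^\gamma\Psi(X)+O_\prec(N^{-5}),
\end{equation}
where $c_\gamma=O(1)$, and
$c_\gamma=(\EE(\xi')^\gamma-\EE(\xi'')^\gamma)/\gamma!$ for $|\gamma|=3,4$.
\end{lemma}

\pf
Put $u_\gamma=N^{-|\gamma|/2}\,\EE\,\partial_e^\gamma\Psi(X^{e\leftarrow0})$.
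By Taylor's theorem the left hand side of (\ref{3.1}) is
$$
\sum_{3\le|\gamma|\le9}
\frac{\EE(\xi')^\gamma-\EE(\xi'')^\gamma}{\gamma!}\,u_\gamma+O_\prec(N^{-5}).
$$
Here the moments of order at most two have cancelled. The remainder, in
integral form, involves only nearly admissible matrices and is bounded using
the Cauchy-Schwarz inequality. In the same way
$$
N^{-|\gamma|/2}\,\EE\,\partial_e^\gamma\Psi(X)=u_\gamma+
\sum_{2\le|\gamma'|\le9-|\gamma|}\frac{\EE\,\xi_e^{\gamma'}}{\gamma'!}\,
u_{\gamma+\gamma'}+O_\prec(N^{-5}).
$$
Solve this triangular system for the $u_\gamma$ and substitute. Because
$|\gamma'|\ge2$, the coefficients of orders three and four are not altered.
\epf

Call $\alpha$ {\it odd} for $\Psi$ if there is a symmetry of $\Psi$ in which
$\partial^\alpha$ has odd total order. The first part of the next result is a
version of the principle that terms with an unmatched index are small, which is
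used in \cite{SX23}.

\begin{prop}\label{p2}
Let $\Psi$ be regular. Suppose that $\EE\,\partial^\alpha\Psi\prec b$ for all
$\alpha\ne0$ and all admissible matrices, where $b\ge1/N$. Then for admissible
$X$ the following hold.

(a) If $\alpha$ is odd for $\Psi$, then
$\EE\,\partial^\alpha\Psi\prec bN^{-3/2}$.

(b) For every $\alpha$, including $\alpha=0$, replacing $O(1)$ lines of $X$ by
independent Gaussian entries changes $\EE\,\partial^\alpha\Psi$ by
$O_\prec(b/N)$.
\end{prop}

\pf
Replace the entries of one line by Gaussian entries, one at a time, and apply
Lemma \ref{l2} to $\partial^\alpha\Psi$ at each step. The total change in
$\EE\,\partial^\alpha\Psi$ is
\begin{equation}\label{3.2}
\sum_e\sum_{3\le|\gamma|\le9}O(N^{-|\gamma|/2})\,
\EE\,\partial_e^\gamma\partial^\alpha\Psi+O_\prec(N^{-4}),
\end{equation}
where $e$ runs over the line and each expectation refers to some admissible
matrix. Call $e$ generic if the other line through $e$ is a symmetry of $\Psi$
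and contains no entry differentiated in $\partial^\alpha$. All but $O(1)$ of
the positions $e$ are generic, and the others contribute $O_\prec(bN^{-3/2})$.

For (a), take the line to be a symmetry in which $\alpha$ has odd order. After
the replacement the expectation vanishes, since the Gaussian law is symmetric.
For generic $e$ the derivative $\partial_e^\gamma\partial^\alpha$ is again odd:
it has odd order in the crossing line if $|\gamma|$ is odd, and in the original
line if $|\gamma|$ is even. So if all odd derivatives have expectation
$\prec b'$ for all admissible matrices, then by (\ref{3.2}) they have
expectation $\prec N^{-1/2}b'+bN^{-3/2}$. Starting from $b'=b$ and using this
three times proves (a).

For (b), the generic terms of (\ref{3.2}) with $|\gamma|=3$ are odd, and by (a)
they contribute $O_\prec(bN^{-2})$. The terms with $|\gamma|\ge4$ contribute
$O_\prec(b/N)$.
\epf

\section{Perturbations of an entry, of a row and of the whole matrix}
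Throughout this section $S$ is a local statistic and $X$ is admissible. Our
first identity says that, in expectation and order by order, adding a sparse
matrix $A$ to $X$ has the same effect as multiplying $X$ by $(I+AA^*)^{1/2}$.

\begin{prop}\label{p3}
For every $\alpha\ne0$ we have $\EE\,\partial^\alpha S\prec\rho$. For sparse
$A$ and $r\ge1$,
\begin{equation}\label{4.1}
\frac1{(2r)!}\,\EE\,\partial_A^{2r}S=\frac1{r!}\,\EE\,T_r(AA^*)
+O_\prec(\rho/N).
\end{equation}
\end{prop}

\pf
Suppose that $b\ge\rho$, and that $\EE\,\partial^\alpha S\prec b$ for all
$\alpha\ne0$ and all admissible matrices. We will prove (\ref{4.1}) with error
$O_\prec(b/N)$. This suffices, for the following reason. By Proposition
\ref{p1} we may first take $b=1+\rho$, and we obtain
$\EE\,\partial_A^{2r}S\prec\rho$. By polarization the same bound holds for all
derivatives of positive even order. A derivative of odd order has odd order in
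some row, so its expectation is $\prec N^{-3/2}$ by Proposition \ref{p2}(a). We
may therefore take $b=\rho$.

Let $\mathcal I$ and $\mathcal J$ index the non-zero rows and columns of $A$,
and let $A_l$, $l\in\mathcal J$, be these columns. By Proposition \ref{p2}(b),
applied to both sides of (\ref{4.1}), we may assume that the rows of $X$ in
$\mathcal I$ are Gaussian. For a vector $v\in\FF^M$ supported in $\mathcal I$,
let $v^{[j]}$ be the matrix with $j$th column $v$ and all other columns zero.
Put
$$
\Delta_{v,j}:=\frac1{2\beta}\sum_c\partial_{cv^{[j]}}^2,
$$
where $c$ runs over the basis $\{1\}$ or $\{1,i\}$ of $\FF$.

Take distinct column indices $j_1,\dots,j_r$, and suppose for the moment that
the columns of $X$ in $\mathcal J'=\mathcal J\cup\{j_1,\dots,j_r\}$ are
Gaussian too. Both $S$ and the law of $X$ are then invariant under
$X\mapsto XU$, for $U$ orthogonal or unitary acting on these columns. Hence the
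polynomial $P(A')=\EE\,\partial_{A'}^{2r}S/(2r)!$, on matrices $A'$ supported
in $\mathcal I\times\mathcal J'$, satisfies $P(A'U)=P(A')$. By the first
fundamental theorem of invariant theory it is a polynomial in $A'A'^*$. Thus
$$
P(A')=Q(A'A'^*,\dots,A'A'^*)
$$
for a symmetric $r$-linear form $Q$.

Choose $A'=\sum_nc_nv_n^{[j_n]}$ with $c_n\in\FF$, so that
$A'A'^*=\sum_n|c_n|^2v_nv_n^*$, and apply to $P(A')$ the Laplacian in each
$c_n$. Since the Laplacian of $|c|^2$ is $2\beta$, we get
$$
\EE\,\Delta_{v_1,j_1}\cdots\Delta_{v_r,j_r}S=r!\,Q(v_1v_1^*,\dots,v_rv_r^*).
$$
Because $AA^*=\sum_{l\in\mathcal J}A_lA_l^*$, it follows that
\begin{equation}\label{4.2}
\frac1{(2r)!}\,\EE\,\partial_A^{2r}S=\frac1{r!}
\sum_{l_1,\dots,l_r\in\mathcal J}
\EE\,\Delta_{A_{l_1},j_1}\cdots\Delta_{A_{l_r},j_r}S.
\end{equation}

By Proposition \ref{p2}(b), (\ref{4.2}) holds with error $O_\prec(b/N)$ without
the assumption on the columns. Now average over all
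$(j_1,\dots,j_r)\in\{1,\dots,N\}^r$. The tuples with a repeated index form a
fraction $O(1/N)$, and for them both sides are $\prec b$. So (\ref{4.2}) holds,
with the same error, when each $\Delta_{v,j}$ is replaced by
$\Delta_v:=N^{-1}\sum_j\Delta_{v,j}$.

The operator $\Delta_v$ generates the heat flow $X\mapsto X+\sqrt t\,v\Gamma$,
where $\Gamma$ is an independent row of $N$ Gaussian entries of variance $1/N$.
As the rows of $X$ in $\mathcal I$ are Gaussian, the matrix
$X+\sum_n\sqrt{t_n}\,v_n\Gamma_n$ has the same law as
$(I+\sum_nt_nv_nv_n^*)^{1/2}X$. Differentiating in $t_1,\dots,t_r$ at zero
gives
$$
\EE\,\Delta_{v_1}\cdots\Delta_{v_r}S=\EE\,T_r(v_1v_1^*,\dots,v_rv_r^*).
$$
By multilinearity the averaged right hand side of (\ref{4.2}) is
$\EE\,T_r(AA^*)/r!$, as required.
\epf

Let $e_{ij}$ denote a matrix unit, and $\Delta$ the Laplacian in all
$\beta MN$ real coordinates of $X$. Take $r=1$ and $A=ce_{ij}$ in (\ref{4.1}),
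and sum over $i$, $j$ and the basis elements $c$. By (\ref{2.9}) this gives
\begin{equation}\label{4.3}
\EE\,\Delta S=\beta N\,\EE\,DS+O_\prec(N\rho).
\end{equation}
The case $r=2$ expresses the fourth derivatives in one entry through
$T_2(e_{ii})$, which describes the rescaling of row $i$. We next express this
in terms of dilations. It is here that we use the closeness of the $y_p$ to one
another.

\begin{prop}\label{p4}
For every row index $i$,
\begin{equation}\label{4.4}
\EE\,T_2(e_{ii})=\frac1{4M^2}\,\EE\Big(D^2S+2(Ny^2-M-N)DS\Big)+O_\prec(\delta).
\end{equation}
\end{prop}

\pf
Suppose that the rows $1,2,i,i'$ of $X$ are Gaussian. On Hermitian matrices
supported on these indices, the quadratic form $B\mapsto\EE\,T_2(B)$ is then
invariant under orthogonal or unitary conjugation. It is therefore a linear
combination of $(\Tr B)^2$ and $\Tr B^2$, and the two coefficients can be read
off from the block with indices $1,2$. By Propositions \ref{p1} and
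\ref{p2}(b), for general admissible $X$ there are thus numbers
$q_1,q_2\prec\rho$, not depending on $i,i'$, such that
\begin{equation}\label{4.5}
\EE\,T_2(B)=q_1(\Tr B)^2+q_2\Tr B^2+O_\prec(\rho/N)
\end{equation}
for all bounded Hermitian $B$ supported on two indices $i,i'$. In particular
the left hand side of (\ref{4.4}) is $q_1+q_2+O_\prec(\rho/N)$.

To find $q_1$, polarize (\ref{4.5}) and use
$T_2(I)=\sum_{i,i'}T_2(e_{ii},e_{i'i'})$. With (\ref{2.9}) and $DS\prec N\rho$
this gives
\begin{equation}\label{4.6}
q_1=\frac1{4M^2}\,\EE\,D^2S+O_\prec(\rho/N).
\end{equation}
To find $q_2$, let $\mathcal LS:=\sum_BT_2(B)$, where $B$ runs over an
orthonormal basis of the Hermitian matrices for the inner product $\Tr BB'$.
The standard basis consists of the $M$ matrices $e_{ii}$ and $\beta M(M-1)/2$
traceless matrices, each supported on two indices. Hence
\begin{equation}\label{4.7}
q_2=\frac2{\beta M^2}\,\EE\,\mathcal LS+O_\prec(\rho/N).
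\end{equation}

We compare $\mathcal L$ with $\Delta$. Put $\lambda_k=s_k^2$ and
$\partial_k=\partial/\partial\lambda_k$, so that
$D=2\sum_k\lambda_k\partial_k$, and suppose first that the $\lambda_k$ are
positive and distinct. Second order perturbation theory for the eigenvalues of
$X^*(I+tB)X$ and of $(X+tA)^*(X+tA)$ gives
\begin{align*}
\mathcal L&=\sum_k\lambda_k^2\partial_k^2
+\beta\sum_{k\ne l}\frac{\lambda_k\lambda_l}{\lambda_k-\lambda_l}\,\partial_k,\\
\Delta&=\sum_k\mathcal D_k,\qquad
\mathcal D_k:=4\lambda_k\partial_k^2+2\beta\Big(M+\sum_{l:\,l\ne k}
\frac{\lambda_k+\lambda_l}{\lambda_k-\lambda_l}\Big)\partial_k .
\end{align*}
Thus $4\mathcal L=\sum_k\lambda_k\mathcal D_k-\beta(M+N-1)D$, that is
\begin{equation}\label{4.8}
4\mathcal LS=y^2\Delta S-\beta(M+N-1)DS+\mathcal E,\qquad
\mathcal E:=\sum_k(s_k^2-y^2)\mathcal D_kS .
\end{equation}

We claim that $\mathcal E\prec N^2\delta$. In terms of the singular values
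$$
\mathcal D_k=\frac{\partial^2}{\partial s_k^2}+\Big(\frac{\beta(a+1)-1}{s_k}
+\beta\sum_{l:\,l\ne k}\Big(\frac1{s_k-s_l}+\frac1{s_k+s_l}\Big)\Big)
\frac\partial{\partial s_k}.
$$
Put $n_p=\sum_\nu(1+N|h_\nu-y_p|)^{-1}$, which is $\prec1$ by (\ref{2.5}). At
most $(\ell+1)n_p$ of the $s_k$ lie in the support of $g_p'$, and on this
support $s^2-y^2\prec\delta$. The second derivatives therefore contribute
$O_\prec(N^2\delta)$ to $\mathcal E$.

For the first derivatives fix $p$ and let $f(s)=(s^2-y^2)g_p'(s)$. This is an
odd function with $\sup|f|\prec N\delta$ and $\sup|f'|\prec N^2\delta$. Write
$f[s,s']=(f(s)-f(s'))/(s-s')$. After symmetrizing in $k$ and $l$, the
coefficient of the $p$th partial derivative of $\Phi$ in the remaining part of
$\mathcal E$ is
\begin{equation}\label{4.9}
(\beta(a+1)-1)\sum_kf[s_k,0]
+\frac\beta2\sum_{k\ne l}\big(f[s_k,s_l]+f[s_k,-s_l]\big).
\end{equation}
The summand of the double sum is symmetric in $k,l$, and vanishes unless $s_k$
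or $s_l$ is in the support of $f$. For $s\ge0$ in this support and any real
$s'$,
$$
f[s,s']\prec\frac{N^2\delta}{1+N|s'-y_p|}.
$$
So the first term of (\ref{4.9}) is at most $n_p\,O_\prec(N^2\delta)$, by
(iii), and the second is at most $n_p^2\,O_\prec(N^2\delta)$. These bounds in
terms of $n_p$ are deterministic. Both $n_p$ and, by the first equation of
(\ref{4.8}), $\mathcal E$ are continuous in $X$, so the bounds extend to
matrices with repeated or zero singular values. This proves the claim.

Taking expectations in (\ref{4.8}), and using (\ref{4.3}) and (\ref{4.7}), we
find
$$
q_2=\frac{Ny^2-M-N}{2M^2}\,\EE\,DS+O_\prec(\delta).
$$
Adding (\ref{4.6}) gives (\ref{4.4}).
\epf

\section{The dilation formula and the hard-to-soft edge transition}
We can now give the precise form of (\ref{1.4}).

\begin{thm}\label{t1}
Let $X$ be admissible, with $0\le a\le C_0N$, and let $S$ be a local statistic.
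Define $\kappa$ by (\ref{2.1}), $y$ and $\delta$ by (\ref{2.3}), and $\mu$ and
$\sigma_\pm$ by (\ref{1.5}). If $Z$ is a standard normal variable independent
of $X$ and $G$, then
\begin{equation}\label{5.1}
\EE\,S(e^{\sigma_-Z}X)=\EE\,S(e^{\mu+\sigma_+Z}G)+O_\prec(\delta).
\end{equation}
\end{thm}

\pf
For $0\le t\le1$ form $X^t$ by taking each entry, independently, from $X$ with
probability $t$ and from an independent $G$ otherwise. Then $X^t$ is admissible
and
$$
\frac d{dt}\,\EE\,S(X^t)=\sum_e\Big(\EE\,S\big((X^t)^{e\leftarrow X_e}\big)
-\EE\,S\big((X^t)^{e\leftarrow G_e}\big)\Big).
$$
Expand each of these $MN$ differences by Lemma \ref{l2}. By Proposition
\ref{p3} we may take $b=\rho$ in Proposition \ref{p2}. The terms of orders
three and five are odd, so their total is
$\prec N^2\cdot N^{-3/2}\cdot\rho N^{-3/2}=\rho/N$. The terms of order six or
more, and the remainders, total $O_\prec(N^2\cdot N^{-3}\rho)$.

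For the fourth order terms at $e=(i,j)$ consider the quartic form
$P(c)=\EE\,\partial_{ce_{ij}}^4S(X^t)/4!$ on $\FF$. By Lemma \ref{l2} these
terms equal $N^{-2}(\EE P(\xi_{ij})-\EE P(\sqrt NG_{ij}))$. By (\ref{4.1}) and
homogeneity,
$$
P(c)=|c|^4\big(\tfrac12\EE\,T_2(e_{ii})+O_\prec(\rho/N)\big).
$$
The fourth order terms at $e$ are therefore
$N^{-2}(\frac12\kappa_{ij}\,\EE\,T_2(e_{ii})+O_\prec(\rho/N))$. Summing over
$e$ and using Proposition \ref{p4}, we obtain
\begin{equation}\label{5.2}
\frac d{dt}\,\EE\,S(X^t)=\EE\Big(\frac\kappa{8MN}D^2S+\mu DS\Big)(X^t)
+O_\prec(\delta).
\end{equation}

Put $u(t,w)=\EE\,S(e^wX^t)$. For $|w|\le(\log N)^2/N$ the function
$X\mapsto S(e^wX)$ is a local statistic with the same $y_p$, uniformly in $w$.
For such $w$, (\ref{5.2}) reads
\begin{equation}\label{5.3}
\frac{\partial u}{\partial t}-\mu\frac{\partial u}{\partial w}
-\frac\kappa{8MN}\frac{\partial^2u}{\partial w^2}=O_\prec(\delta).
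\end{equation}
For all real $w$ each term on the left is bounded by a fixed power of $N$,
because $\Phi$ is bounded and the $g_p'$ have compact support. Now let
$$
w_t=(1-t)\mu+\big(t\sigma_-^2+(1-t)\sigma_+^2\big)^{1/2}Z.
$$
Since $\sigma_+^2-\sigma_-^2=\kappa/(4MN)$, the derivative of $\EE\,u(t,w_t)$
in $t$ is the expectation of the left hand side of (\ref{5.3}) at $w=w_t$. As
$\mu,\sigma_\pm=O(1/N)$, the event $|w_t|>(\log N)^2/N$ has probability smaller
than any power of $N$. The derivative is therefore $O_\prec(\delta)$, and
integration over $0\le t\le1$ gives (\ref{5.1}).
\epf

Near the origin the random part of the dilation can be discarded.

\begin{cor}\label{c1}
Under the assumptions of Theorem \ref{t1},
$$
\EE\,S(X)=\EE\,S\Big(\Big(1-\frac\kappa{2N}\Big)G\Big)+O_\prec(\rho^2).
$$
In particular the error is $O_\prec((a+1)^2/N^2)$ for statistics at the lower
edge of the spectrum, and (\ref{1.6}) holds when $a$ is fixed and $y=O(1/N)$.
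\end{cor}

\pf
By Proposition \ref{p1}, $\partial u/\partial w\prec N\rho$ and
$\partial^2u/\partial w^2\prec(N\rho)^2$ for $|w|\le(\log N)^2/N$. Since
$\EE Z=0$, deleting $\sigma_\pm Z$ from (\ref{5.1}) costs $O_\prec(\rho^2)$.
Condition (iii) gives $a/N\prec\rho$, and so
$\mu=\log(1-\kappa/(2N))+O_\prec(\rho/N)$. Finally $\delta\le\rho^2$.
\epf

In the bulk the whole dilation is removed by averaging over the location.

\begin{cor}\label{c2}
Let $X$ be admissible, let $S$ be a local statistic with all $y_p=1$, and let
$\varphi$ be a fixed smooth function with compact support in $(0,\infty)$. Then
$$
\int\varphi(y)\,\big(\EE\,S(X/y)-\EE\,S(G/y)\big)\,dy=O_\prec(1/N).
$$
\end{cor}

\pf
After increasing $C_0$ if necessary, $X\mapsto S(X/y)$ is a local statistic at
$y$ with $\delta=O(1/N)$, uniformly on the support of $\varphi$. Integrate
(\ref{5.1}) against $\varphi$ and, for fixed $Z$, absorb the dilation on each
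side by a change of the variable $y$. Since $\sigma_\pm$, $\mu$ and $d\mu/dy$
are $O(1/N)$, this changes $\varphi$ by $O((1+|Z|)/N)$ in $L^1$. The result
follows because $\sup|S|\prec1$.
\epf

We turn to the transition itself. Put
$$
y_-=\sqrt{M/N}-1,\qquad
\omega=\frac1{2\sqrt N}\Big(\frac1{\sqrt N}-\frac1{\sqrt M}\Big)^{1/3},
$$
so that $y_-\asymp a/N$ and $\omega\asymp a^{1/3}/N$. To identify the limits we
quote two facts about the Gaussian matrix, valid for each fixed $m$. If $a$ is
fixed, then $(Ns_k(G))_{k\le m}$ converges in law to the $m$ smallest points of
the hard edge process \cite{Fo93,RR09}. If $a\to\infty$ and $a/N$ converges,
then $((y_--s_k(G))/\omega)_{k\le m}$ converges in law to the $m$ largest
points of the soft edge (Airy) process, whose top point has distribution
$F_\beta$. For this see \cite{FS10} when the limit of $a/N$ is positive, and
\cite{LVX26} when it is zero. All these limit laws have continuous marginals.

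\begin{thm}\label{t2}
Let $a=a(N)$ be any sequence with $0\le a\le C_0N$, let $X$ be admissible, and
fix $m$. Then
\begin{equation}\label{5.4}
\lim_{N\to\infty}\ \sup_{y_1,\dots,y_m}\Big|\Pr\big(s_k(X)\le y_k,\ k\le m\big)
-\Pr\big(s_k(G)\le y_k,\ k\le m\big)\Big|=0 .
\end{equation}
If $a\to\infty$, then $((y_--s_k(X))/\omega)_{k\le m}$ converges in law to the
$m$ largest points of the soft edge process. In particular (\ref{1.3}) holds.
\end{thm}

\pf
Passing to subsequences, we may assume either that $a$ is constant, or that
$a\to\infty$ with $a/N$ convergent. In the first case take $y_k=x_k/N$ with
fixed $x_k>0$. In the second take $y_k=y_--\omega x_k$ with fixed real $x_k$.
Condition (iii) holds in both cases, since $\omega=o(y_-)$ in the second.

Let $\eta=1/(N\log N)$. Choose even functions $g_k$ with values in $[0,1]$,
equal to $1$ on $[0,y_k]$ and to $0$ on $[y_k+\eta,\infty)$, with
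$g_k^{(n)}=O(\eta^{-n})$. Let $\phi$ be a fixed smooth function with values in
$[0,1]$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Then
$$
S=\prod_{k=1}^m\phi\Big(\sum_lg_k(s_l)-k\Big)
$$
is a local statistic with $\delta=O(N^{-2/3})$, and
$$
\mathbf 1(s_k\le y_k,\ k\le m)\le S\le\mathbf 1(s_k\le y_k+\eta,\ k\le m).
$$
Theorem \ref{t1} therefore gives
\begin{equation}\label{5.5}
\Pr\big(e^{\sigma_-Z}s_k(X)\le y_k,\ k\le m\big)\le
\Pr\big(e^{\mu+\sigma_+Z}s_k(G)\le y_k+\eta,\ k\le m\big)+O_\prec(N^{-2/3}),
\end{equation}
together with the same inequality with the two dilated matrices interchanged.

On the event $|Z|\le\log N$ the dilations move the thresholds by
$O((a+1)N^{-2}\log N)$. This quantity and $\eta$ are both
$o((a+1)^{1/3}/N)$, so they are negligible on the scale $1/N$ in the first case
and on the scale $\omega$ in the second. By (\ref{5.5}) and the continuity of
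the Gaussian limit laws, the scaled singular values of $X$ converge to the same
law as those of $G$. Convergence of distribution functions to a continuous
limit is uniform, and (\ref{5.4}) follows.
\epf

\begin{thebibliography}{99}
\small
\bibitem{BS10} Z.~Bai and J.W.~Silverstein, {\it Spectral analysis of large
dimensional random matrices}, 2nd ed., Springer, 2010.

\bibitem{BDJ99} J.~Baik, P.~Deift and K.~Johansson, On the distribution of the
length of the longest increasing subsequence of random permutations,
{\it J. Amer. Math. Soc.} {\bf 12} (1999), 1119--1178.

\bibitem{BF03} A.~Borodin and P.J.~Forrester, Increasing subsequences and the
hard-to-soft edge transition in matrix ensembles, {\it J. Phys. A} {\bf 36}
(2003), 2963--2981.

\bibitem{Bo22} P.~Bourgade, Extreme gaps between eigenvalues of Wigner
matrices, {\it J. Eur. Math. Soc.} {\bf 24} (2022), 2823--2873.

\bibitem{Ch06} S.~Chatterjee, A generalization of the Lindeberg principle,
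{\it Ann. Probab.} {\bf 34} (2006), 2061--2076.

\bibitem{CL19} Z.~Che and P.~Lopatto, Universality of the least singular value
for sparse random matrices, {\it Electron. J. Probab.} {\bf 24} (2019).

\bibitem{EGP16} A.~Edelman, A.~Guionnet and S.~P\'ech\'e, Beyond universality
in random matrix theory, {\it Ann. Appl. Probab.} {\bf 26} (2016), 1659--1697.

\bibitem{ESY09} L.~Erd\H os, B.~Schlein and H.-T.~Yau, Local semicircle law and
complete delocalization for Wigner random matrices, {\it Comm. Math. Phys.}
{\bf 287} (2009), 641--655.

\bibitem{ESYY12} L.~Erd\H os, B.~Schlein, H.-T.~Yau and J.~Yin, The local
relaxation flow approach to universality of the local statistics for random
matrices, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 48} (2012),
1--46.

\bibitem{FS10} O.N.~Feldheim and S.~Sodin, A universality result for the
smallest eigenvalues of certain sample covariance matrices, {\it Geom. Funct.
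Anal.} {\bf 20} (2010), 88--123.

\bibitem{Fo93} P.J.~Forrester, The spectrum edge of random matrix ensembles,
{\it Nucl. Phys. B} {\bf 402} (1993), 709--728.

\bibitem{KY17} A.~Knowles and J.~Yin, Anisotropic local laws for random
matrices, {\it Probab. Theory Related Fields} {\bf 169} (2017), 257--352.

\bibitem{LS20} B.~Landon and P.~Sosoe, Applications of mesoscopic CLTs in
random matrix theory, {\it Ann. Appl. Probab.} {\bf 30} (2020), 2769--2795.

\bibitem{LVX26} Y.~Li, B.~Valk\'o and J.~Xu, Soft edge limit of the Laguerre
beta-ensemble at the lower edge, arXiv:2607.08536.

\bibitem{PY14} N.S.~Pillai and J.~Yin, Universality of covariance matrices,
{\it Ann. Appl. Probab.} {\bf 24} (2014), 935--1001.

\bibitem{RR09} J.A.~Ram\'{\i}rez and B.~Rider, Diffusion at the random matrix
hard edge, {\it Comm. Math. Phys.} {\bf 288} (2009), 887--906.

\bibitem{RV09} M.~Rudelson and R.~Vershynin, Smallest singular value of a
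random rectangular matrix, {\it Comm. Pure Appl. Math.} {\bf 62} (2009),
1707--1739.

\bibitem{SX23} K.~Schnelli and Y.~Xu, Convergence rate to the Tracy-Widom laws
for the largest eigenvalue of sample covariance matrices, {\it Ann. Appl.
Probab.} {\bf 33} (2023), 677--725.

\bibitem{TV10} T.~Tao and V.~Vu, Random matrices: the distribution of the
smallest singular values, {\it Geom. Funct. Anal.} {\bf 20} (2010), 260--297.

\bibitem{TV11} T.~Tao and V.~Vu, Random matrices: universality of local
eigenvalue statistics, {\it Acta Math.} {\bf 206} (2011), 127--204.

\bibitem{Wa22} H.~Wang, Optimal smoothed analysis and quantitative universality
for the smallest singular value of random matrices, preprint (2022).
\end{thebibliography}

\end{document}
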